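\documentclass[a4paper,UKenglish]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\title{Reconfiguration of Discrete Subdivisions via Recombination: Constant Granularity Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{redistricting, recombination, exact balance, polyomino, configuration space}

\begin{document}
\maketitle

\begin{abstract}
Sampling algorithms for redistricting explore the partitions of a domain into $k$ connected districts by \emph{recombination}, a move that merges two adjacent districts and divides their union anew. Population-preserving recombinations connect all polygonal maps, but they can get stuck on a discretized domain. Akitaya, Gonczi, Souvaine, T\'oth, and Weighill asked how fine a discretization must be to connect two given maps.

We show that constant granularity suffices, for any number of districts. Cut each of the $n$ squares of a polyomino without holes into $24\times24$ blocks. Then any two $k$-district plans on the original squares with the same district sizes are joined by $O(kn^2)$ recombinations, none of which changes the size of a district. If the holes have perimeter at most $p$ and the districts have at least $t$ squares, then $O(1+p/t)$ blocks per side suffice, and this bound is tight. The upper bounds follow from a local criterion for weighted adjacency graphs, which also applies to polygonal precincts with unequal integer populations.
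\end{abstract}

\section{Introduction}\label{sec:intro}

A redistricting plan groups small geographic units, such as precincts or census blocks, into connected districts of prescribed population. To decide whether a plan is unusual, one compares it with a large sample of other plans. Such samples are commonly produced by a Markov chain built on the \emph{recombination} (\emph{ReCom}) move~\cite{DDS}. The chain sees only the plans that it can reach from its initial state, so it matters which plans are connected by ReCom moves.

Two models give opposite answers. When districts may be arbitrary polygons, Akitaya, Gonczi, Souvaine, T\'oth, and Weighill~\cite{AGSTW} proved that any two maps with matching areas are connected by area-preserving moves. When districts must consist of given units, reachability fails already for trominoes in the $6\times6$ grid~\cite{TF}. The authors of~\cite{AGSTW} suggested that plans which are disconnected at the level of precincts may become connected at the level of blocks, and they left open how much refinement this takes. Their algorithm runs many arbitrarily narrow corridors side by side. In a discrete model, each corridor takes up both room and population.

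We answer this question, with no relaxation of population balance. The granularity needed on a grid without holes is an absolute constant.

\subparagraph{Related Work.}
ReCom reachability is PSPACE-complete on planar graphs. It holds on Hamiltonian graphs if districts may shrink to one vertex and grow to twice their ideal size~\cite{AKKST}. Under tight balance, Cannon~\cite{Cannon} proved reachability for three districts in a triangle of the triangular lattice, when sizes may vary by $\pm1$. Akitaya et al.~\cite{ADG} simplified her proof and extended it to rectangular grids, again for three districts and slack $\pm1$.

Under exact balance, reachability is known for districts of size two in simply connected grid regions~\cite{Thurston} and in lattice triangles~\cite{EJV}, and for some grids of width at most three~\cite{EJV,TF}. In the other direction, Tucker-Foltz~\cite{TF} found plans that admit no move at all, on arbitrarily large grids. Emre, Jerison, and Veomett~\cite{EJV} found such plans with six districts on bounded-degree triangulations. The lack of positive results for broad graph classes under exact balance is one motivation for the Balanced Up-Down walk~\cite{BUD}, which changes many districts in a single step.

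Our proof borrows several ideas. Districts laid out as arcs of a Hamiltonian cycle serve as a canonical form in~\cite{AKKST}. Obtaining such a cycle by walking around a spanning tree is folklore. Lemma~\ref{lem:trees} is the Bondy--Lov\'asz lemma~\cite{Lovasz}, with the quadratic bound of An and Kleinberg~\cite{AK}. The invariant in our lower bound is an analogue of the flux of a domino tiling~\cite{STCR}. Freire, Klivans, Milet, and Saldanha~\cite{FKMS} studied connectivity up to refinement for three-dimensional domino tilings; their refinement also subdivides the tiles, whereas ours keeps the districts.

\subparagraph{Contributions.}
We define \emph{fine} refinements of a precinct map by three local conditions (Section~\ref{sec:pre}). On a fine refinement, any two precinct plans whose districts are not too small are joined by ReCom moves, and the population of every district stays between its initial and final values (Theorem~\ref{thm:main} in Section~\ref{sec:main}). The result therefore applies at every population tolerance, including zero. The main new tool is Lemma~\ref{lem:shift}, which carries out a cyclic transfer of population among many districts by moves that each involve two districts and preserve both populations.

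On a polyomino without holes, $c\times c$ blocks per square connect all plans on the original squares, for every $c\ge24$ and every $k$. If the holes have perimeter at most $p$ and the districts have at least $t$ squares, then $c\ge\max\{24,40p/t\}$ suffices (Theorem~\ref{thm:grid} in Section~\ref{sec:apply}). A polygonal precinct map of complexity $n$, with integer populations that are at least $20$ per corner and at most $W$, has a fine refinement with $O(n\log W)$ blocks (Theorem~\ref{thm:polygon}). Finally, $c>p/(2t)$ is sometimes necessary (Theorem~\ref{thm:lower} in Section~\ref{sec:lower}). The worst-case granularity for polyominoes is thus $\Theta(1+p/t)$.

These theorems place all precinct plans in a single component of the block-level configuration space. They do not assert that this component contains every plan made of blocks.

\section{Preliminaries}\label{sec:pre}

The \emph{domain} is a polygon, possibly with holes. A \emph{precinct map} $M$ subdivides it into simple polygons called \emph{precincts}. We regard $M$ as a plane graph, and we assume that each precinct meets the boundary of each hole in a connected (possibly empty) set. An edge of $M$ is \emph{interior} if it separates two precincts. A \emph{junction} is a hole, or a vertex of $M$ in the interior of the domain. A \emph{corner} is a pair $(v,X)$, where $v$ is a vertex of the precinct $X$. The \emph{complexity} of $M$ is its number of corners.

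A \emph{refinement} $H$ of $M$ cuts the precincts into polygons called \emph{blocks}, each with a positive integer population. We write $w(S)$ for the population of a set $S$ of blocks. Two blocks are adjacent if they share a segment. A \emph{$k$-district plan} is a partition $(D_1,\dots,D_k)$ of the blocks into nonempty connected sets. It is a \emph{precinct plan} if each district is a union of precincts. A \emph{ReCom move} replaces two adjacent districts by two connected sets with the same union. The move is \emph{exact} if both districts keep their populations. The reverse of an (exact) move is an (exact) move.

\subparagraph{Corner Graph and Tours.}
The \emph{corner graph} $\Gamma$ has one node for each corner, and we call its edges \emph{links}. Every edge $uv$ of a precinct $X$ gives a \emph{side link} between $(u,X)$ and $(v,X)$. Every interior edge $uv$, between precincts $X$ and $Y$, gives two \emph{cross links}: one joins $(u,X)$ to $(u,Y)$, and the other joins $(v,X)$ to $(v,Y)$.

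If each corner is drawn just inside its precinct, then $\Gamma$ is a plane multigraph. It has one bounded face for each precinct, one for each interior edge, and one for each junction. The cycle bounding the face of a junction is its \emph{ring}.

A \emph{precinct tree} $T$ consists of one or more precincts and a set of interior edges that joins them into a tree. It is \emph{spanning} if it contains every precinct. The faces of $\Gamma$ belonging to the precincts and edges of $T$ form a disk, whose boundary is the \emph{tour} $\gamma(T)$. The tour visits each corner of these precincts once. It uses the cross links of the edges in $T$, and the side links of all other edges of these precincts.

\subparagraph{Fine Refinements.}
Suppose that the blocks of each precinct are partitioned into \emph{cells}, one for each of its corners. We identify cells with the nodes of $\Gamma$. Suppose also that some blocks of population $1$ are designated as \emph{tokens}. For a cell $x$, let $x^\circ$ be the set of its blocks that are not tokens.

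\begin{definition}\label{def:fine}
A refinement is \emph{fine} if cells and tokens can be chosen with the following properties.
\begin{description}
\item[(F1)] Every $x^\circ$ is nonempty and connected. If $x$ and $y$ are linked, then $x^\circ$ is adjacent to $y^\circ$.
\item[(F2)] The faces of $\Gamma$ belonging to precincts and interior edges are divided by noncrossing diagonals (possibly none) into \emph{rooms}, and the rooms are in bijection with the tokens. The token of a room lies in one of the cells of that room, called its \emph{home}. It is adjacent to $x^\circ$ for every cell $x$ of the room.
\item[(F3)] Let $y$ and $z$ be distinct cells linked to a cell $x$, and let $0\le s\le\lceil w(x)/2\rceil$ be an integer. Then there is a set $S\subseteq x^\circ$ with $w(S)=s$ such that $S\cup y^\circ$ and $(x^\circ\setminus S)\cup z^\circ$ are connected, and $x^\circ\setminus S$ is adjacent to the token of every room of $x$.
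\end{description}
\end{definition}

Condition (F3) says that a cell can lend up to half of its population to any neighbor without losing its other contacts. We write $\mu$ for the largest population of a cell, and $\lambda$ for the largest population of a cell or a ring. We put
\[
L=2\lambda+4\mu .
\]

We use one classical fact~\cite{LEC}. Given an edge $st$ of a 2-connected graph, there is an ordering of the vertices, called an \emph{$st$-numbering}, that begins with $s$, ends with $t$, and gives every other vertex both an earlier and a later neighbor.

\section{Reconfiguration for \texorpdfstring{$k$}{k} Districts}\label{sec:main}

In this section, $H$ is a fine refinement of a map of complexity $n$, and $k\ge3$.

\subsection{Overview of the Algorithm}

We lay out the population along a spanning tour and give each district an arc. Arcs would be easy to rearrange if they could all slide at once. Sliding by one unit, however, passes a person from each district to the next around a cycle, whereas a ReCom move involves only two districts. We use the tokens to repay each transfer immediately. Their debts cancel when every token has gone once around its room.

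The algorithm has three ingredients.
\begin{itemize}
\item \emph{Shift sequences} (Section~\ref{ssec:shift}) perform one cyclic transfer in $O(k)$ exact moves.
\item \emph{Preprocessing} (Section~\ref{ssec:arcs}) turns a precinct plan into arcs of a spanning tour, using $O(kn\lambda)$ shifts.
\item \emph{Pivot sequences} (Section~\ref{ssec:pivot}) pass from one spanning tour to any other, using $O(n^2\lambda)$ shifts.
\end{itemize}

\subsection{Layouts and Shift Sequences}\label{ssec:shift}

A \emph{layout} divides the population of each cell among the districts in nonnegative integer \emph{shares}. A cell is \emph{whole} if one district has all of it.

A \emph{scheme} consists of disjoint nonempty sets of cells $K_1,\dots,K_k$, called \emph{cores}, each connected in $\Gamma$. At most $k+1$ cells lie outside the cores. Each of these has two designated districts, its \emph{owners}, and is linked to the cores of both. A layout \emph{fits} the scheme if district $i$ has all of $K_i$ for every $i$, and each remaining cell is shared only by its owners. One of the two shares may be zero. Every layout below fits some scheme.

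A plan \emph{realizes} a layout if it has the prescribed shares and, for each cell $x$ that is not whole, each district's part of $x$ forms a connected set together with the whole cells of that district.

Given a layout and a scheme that it fits, we construct a \emph{standard realization} as follows. For each cell $x$ outside the cores, call one owner the \emph{guest} and the other the \emph{host}, so that the guest's share $s$ is at most $\lceil w(x)/2\rceil$. Choose a cell $y$ linked to $x$ in the core of the guest, and a cell $z$ linked to $x$ in the core of the host. Give the set $S$ from (F3) to the guest, and the rest of $x$ to the host. The host of a core cell is its district. Conditions (F1)--(F3) immediately give the following.

\begin{observation}\label{obs:tokens}
In a standard realization, the non-token blocks of each district form a connected set. The token of a room is adjacent to this set for the host of every cell of the room.
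\end{observation}

\begin{lemma}\label{lem:realize}
Any two realizations of a layout are joined by at most $k+1$ exact moves.
\end{lemma}

\begin{proof}
They differ only in cells that are not whole. Change these cells one at a time. Each step affects only the two owners of one cell and preserves their populations. Each part of a divided cell is connected to the whole cells of its district independently of the other divided cells. Hence all districts stay connected.
\end{proof}

We may therefore speak of moves between layouts, at an extra cost of $O(k)$ moves whenever we change the realization.

\begin{definition}\label{def:shift}
Two layouts $\pi,\pi'$ that fit the same scheme differ by a \emph{shift} if there are a tour $\gamma$ and distinct districts $A_1,\dots,A_m$, with $m\ge2$ and indices taken modulo $m$, such that:
\begin{description}
\item[(S1)] The layout $\pi'$ arises from $\pi$ by passing one unit of share from $A_i$ to $A_{i+1}$ in a cell $x_i$, for every $i$. The cells $x_1,\dots,x_m$ are distinct.
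\item[(S2)] In one of its two directions, $\gamma$ consists of the following for $i=1,\dots,m$ in turn: a nonempty run of core cells of $A_i$, and then at most one non-core cell, whose owners are $A_i$ and $A_{i+1}$.
\end{description}
\end{definition}

The cells $x_i$ need not lie on $\gamma$. This freedom will let us move population past a junction, where there are no tokens.

\begin{lemma}\label{lem:shift}
Two layouts that differ by a shift are joined by $O(k)$ exact moves.
\end{lemma}

\begin{proof}
The shares in a non-core cell $x$ change by at most one. Hence one of its owners has a share of at most $\lceil w(x)/2\rceil$ in both layouts, and we make this owner the guest. We obtain standard realizations $P$ and $P'$ that have the same hosts and differ only in $x_1,\dots,x_m$.

Consider any assignment of blocks in which each $x_i^\circ$ is divided as in $P$ or as in $P'$, each token belongs to the host of some cell of its room, and all other blocks are assigned as in $P$. By Observation~\ref{obs:tokens}, this assignment is a plan. We pass from $P$ to $P'$ through such plans.

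\emph{Requests.} Orient $\gamma$ as in (S2). The rooms inside $\gamma$ subdivide it by noncrossing chords. Call an edge of one of these rooms \emph{mixed} if its two cells have different hosts. By (S2), exactly $m$ edges of $\gamma$ are mixed, and the $i$th leads from host $A_i$ to host $A_{i+1}$. On this edge we place a \emph{request} to redivide $x_i^\circ$ as in $P'$. This request moves one unit of population from $A_i$ to $A_{i+1}$.

Next, imagine that each token inside $\gamma$ walks once around its room, starting and ending at its home, with the orientation opposite to that of $\gamma$. On each mixed edge of the walk we place a request to hand the token from the first host to the second. The edges of $\gamma$ are traversed backwards, and every chord is traversed once in each direction. Thus each mixed edge carries exactly two requests, and they move one unit in opposite directions between the same two districts.

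\emph{Pairing.} Form a graph with a node for each room inside $\gamma$ that has a mixed edge, and a leaf for each mixed edge of $\gamma$. Each mixed edge joins the two nodes that placed requests on it. This graph is a forest, since the dual of a polygon subdivided by chords is a tree. Every room in the forest has degree at least two.

A room of degree two requests to hand its token from one district to another and then back. Suppress all such nodes, and leave their tokens at home. The two ends of each remaining edge still make opposite requests between the same two districts. The resulting forest has $m$ leaves and no node of degree two, so it has fewer than $2m$ edges.

\emph{Scheduling.} Each remaining room orders its incident forest edges according to the walk of its token. These orders have a common linear extension. Indeed, root each tree and list the edges at its root in their order. Whenever the parent edge of a node has been listed, insert the other edges of that node before and after it as required.

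Process the edges in this order, and serve the two requests of an edge simultaneously. Each step changes two adjacent districts and preserves both populations, so it is an exact move. At the end, every token is back with the host of its home, and every $x_i^\circ$ is divided as in $P'$. We have reached $P'$, and Lemma~\ref{lem:realize} completes the proof.
\end{proof}

\subsection{Preprocessing: Arc Layouts}\label{ssec:arcs}

Place the cells of a tour $\gamma$ around a circle, in order, with each cell $x$ occupying an interval of length $w(x)$. Cut the circle at integer points into arcs of length at least $L$, and give the arcs to distinct districts. The share of a district in a cell is the length of their overlap. If every other district is a connected union of precincts, we call the result an \emph{arc layout on $\gamma$}.

An interval with integer endpoints and length at least $L-1\ge2\mu$ contains an entire cell. Hence every arc layout fits the scheme whose cores consist of its whole cells. A \emph{rotation} moves all cuts by one unit in the same direction.

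\begin{lemma}\label{lem:arcs}
Let $\pi$ be an arc layout with at least two arcs.
\begin{enumerate}
\item A rotation of $\pi$ is a shift.
\item Suppose that two consecutive arcs are replaced by two arcs of length at least $L$ with the same union, and these are given to the same two districts in either order. Then suitable realizations of the two layouts differ by one ReCom move.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let the core of a district consist of the cells that it holds entirely both before and after the rotation. The old and new arcs overlap in length at least $L-1$, so the core is a nonempty path of the tour. Between consecutive cores lies exactly one cell, the one containing the unit that changes hands. This gives (S1) and (S2).

For (2), divide each cell that is not whole by (F3), taking $y$ and $z$ to be its two neighbors on the tour. These neighbors are whole. Choose the division so that it depends only on the position of the cut, and give each part to the district that holds the corresponding neighbor. The two realizations then agree on all other districts.
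\end{proof}

\begin{lemma}\label{lem:pre}
A precinct plan whose districts have population at least $L$ can be transformed into an arc layout on a spanning tour by $O(k^2n\lambda)$ exact moves.
\end{lemma}

\begin{proof}
Order the districts so that each one after the first is adjacent to an earlier one. Choose a precinct tree $T_i$ on the precincts of the $i$th district. The plan is an arc layout on $\gamma(T_1)$ with one arc, whose cut we may place anywhere.

Suppose that the first $i$ districts are arcs of $\gamma(T)$. Let $e$ be an interior edge between a precinct of $T$ and a precinct of $T_{i+1}$. One side link of $e$ lies on $\gamma(T)$. Rotate until there is a cut between the two cells of that link. The tour $\gamma(T\cup T_{i+1}\cup\{e\})$ arises from $\gamma(T)$ by inserting the cells of $T_{i+1}$ at this cut. So the current layout is already an arc layout on the larger tour, with $i+1$ arcs.

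The total population is at most $n\lambda$. Hence each of the $k-1$ rounds uses at most $n\lambda$ rotations, and Lemmas~\ref{lem:shift} and~\ref{lem:arcs} give the bound.
\end{proof}

\subsection{Pivot Sequences}\label{ssec:pivot}

Contract each boundary component of the domain to a point. The interior edges of $M$ then form a plane multigraph $M^*$. Its vertices are the junctions and a \emph{root}, which represents the outer boundary, and its faces are the precincts. No precinct occurs twice around a junction. Therefore no junction carries a loop or is a cut vertex of $M^*$.

By planar duality, a set of interior edges forms a spanning precinct tree $T$ if and only if the remaining interior edges form a spanning tree of $M^*$. In the latter tree, each junction has a \emph{parent edge}, which leads toward the root. A junction is a \emph{leaf} if no parent edge of another junction leads to it. A \emph{pivot} replaces the parent edge of a leaf by another edge at that leaf. It produces a new spanning tree of $M^*$, and hence a new spanning precinct tree.

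We include a proof of the following known lemma for completeness.

\begin{lemma}[\cite{AK,Lovasz}]\label{lem:trees}
Any two spanning precinct trees are joined by $O(n^2)$ pivots.
\end{lemma}

\begin{proof}
Every biconnected component of $M^*$ contains the root. Take an $st$-numbering of each component that contains a junction, with $s$ the root, and concatenate these orders. Every junction now has a \emph{down edge}, leading to an earlier junction or the root, and an \emph{up edge}, leading to a later junction or the root.

Let $F$ be a spanning tree of $M^*$. List the junctions as $u_1,u_2,\dots$ so that parents in $F$ precede their children. Let $F_j$ be the spanning tree in which $u_1,\dots,u_j$ use their parent edges in $F$, and all other junctions use their up edges. Since $F_0$ does not depend on $F$, it suffices to pass from $F_{j-1}$ to $F_j$ in $O(n)$ pivots.

Consider the junctions outside $\{u_1,\dots,u_{j-1}\}$ that are earlier than $u_j$. Switch them to their down edges, in increasing order. Then switch $u_j$ to its parent edge in $F$. Finally, switch the others back to their up edges, in decreasing order.

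Each junction is a leaf when it is switched. Indeed, the junctions already fixed to their edges in $F$ point to each other or to the root. Among the rest, the earlier ones point down and the later ones point up.
\end{proof}

\begin{lemma}\label{lem:pivot}
Let $T$ and $T'$ be spanning precinct trees that differ by a pivot. Every arc layout on $\gamma(T)$ can be transformed into an arc layout on $\gamma(T')$ by $O(\lambda)$ shifts.
\end{lemma}

\begin{proof}
Suppose that the pivot changes the parent edge of a junction $v$ from $e$ to $f$, so that $T'=T-f+e$. Let $Z$ be the ring of $v$, and let $\omega=w(Z)\le\lambda$. Deleting the cross links of $e$ and $f$ from $Z$ leaves two paths $Z_1$ and $Z_2$.

Since $v$ is a leaf, all edges of $M^*$ at $v$ other than $e$ and $f$ lie in $T-f$. The forest $T-f$ has two components. Their tours are $\gamma_1=Z_1U_1$ and $\gamma_2=Z_2U_2$, for suitable paths $U_1$ and $U_2$. Let $ab$ and $a'b'$ be the cross links of $e$ and $f$, respectively, that are not on $Z$. Name their ends so that $a,a'\in U_1$ and $b,b'\in U_2$. Orient $U_1$ from $a'$ to $a$, and $U_2$ from $b$ to $b'$. Orient $Z_1$ and $Z_2$ so that $aZ_1a'$ and $b'Z_2b$ are paths. As cyclic sequences of cells,
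\[
\gamma(T)=Z_1\,Z_2\,U_2\,U_1
\qquad\text{and}\qquad
\gamma(T')=U_2\,Z_2\,Z_1\,U_1 .
\]
Thus both tours arise from the cycle $U_2U_1$ by inserting the cells of $Z$. The first inserts them between $a$ and $b$, and the second between $b'$ and $a'$.

\emph{Positioning the arcs.} On the circle of $\gamma(T)$, let $I$ be the interval formed by $a$, $Z_1$, $Z_2$, and $b$. Let $J$ be the interval that starts $\omega$ units before $b'$ and ends with the cells $b'$ and $a'$. Each has length at most $\lambda+2\mu=L/2$, so together they have at most $L-2$ integer points in their interiors.

The cuts are at least $L$ apart. In $L$ consecutive rotated positions, a given point is therefore a cut at most once. So after fewer than $L$ rotations, $I$ lies in the arc of a single district $A$, and $J$ lies in the arc of a single district $B$.

If $A=B$, then this arc contains all of $U_1$ or all of $U_2$. Moving $Z$ to its new position only rearranges cells inside the arc. The layout is then already an arc layout on $\gamma(T')$.

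\emph{Transferring the ring.} Assume that $A\ne B$. Then $U_2$ contains at least one cut, and all of its cuts lie between the end of $I$ and the start of $J$. For $0\le i\le\omega$, define a layout $\pi_i$ by making two changes:
\begin{itemize}
\item Advance every cut on $U_2$ by $i$ units toward $b'$.
\item Pass $i$ units of $Z$ from $A$ to $B$, taking them first along $Z_2$ from the end next to $b'$, and then along $Z_1$ from the end next to $a'$.
\end{itemize}
All district populations are unchanged. Throughout, $a$ and $b$ are whole cells of $A$, and $a'$ and $b'$ are whole cells of $B$. The layout $\pi_\omega$ is an arc layout on $\gamma(T')$.

It remains to show that $\pi_i$ and $\pi_{i+1}$ differ by a shift. Let the core of a district consist of the cells that it holds entirely in both layouts. On the cycle $U_2U_1$, each core is a nonempty path. This holds for $A$ and $B$ by the previous paragraph, and for the other districts because their arcs have length at least $L$. Consecutive cores are separated by at most one cell.

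Each of the paths $aZ_1a'$ and $bZ_2b'$ (the latter with $Z_2$ reversed) consists of core cells of $A$, at most one non-core cell, and core cells of $B$. Exactly one cell of $Z$ is non-core. The cores are therefore connected, and they define a scheme that both layouts fit.

Now traverse $\gamma_2$ backwards, from $b'$ along $U_2$ to $b$, and then through $Z_2$ to $b'$. We meet $B$, the intermediate districts on $U_2$, and $A$, in this order, and then return to $B$. Each of these districts passes one unit to the next, and these transfers occur in distinct cells. This gives (S1) and (S2) with the tour $\gamma_2$.

We have used fewer than $L+\omega=O(\lambda)$ shifts in total.
\end{proof}

\subsection{Full Reconfiguration Algorithm}

\begin{theorem}\label{thm:main}
Let $H$ be a fine refinement of a precinct map of complexity $n$. Let $P=(P_1,\dots,P_k)$ and $Q=(Q_1,\dots,Q_k)$ be precinct plans whose districts have population at least $2\lambda+4\mu$. Then $O(kn^2\lambda)$ ReCom moves on $H$ transform $P$ into $Q$, while the population of the $i$th district stays between $w(P_i)$ and $w(Q_i)$. In particular, if $w(P_i)=w(Q_i)$ for all $i$, then every move is exact.
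\end{theorem}

\begin{proof}
For $k\le2$, at most one move is needed, so let $k\ge3$. Apply Lemma~\ref{lem:pre} to both plans. By Lemmas~\ref{lem:shift}, \ref{lem:trees}, and~\ref{lem:pivot}, a further $O(kn^2\lambda)$ exact moves bring the two arc layouts onto the same spanning tour. It remains to transform the first layout into the second.

While the populations differ, choose one district above its target and one below it. Make their arcs consecutive by at most $k$ swaps of neighboring arcs. Then move the cut between them until one of the two reaches its target. At most $k-1$ such rounds are needed. Next, sort the arcs into the target cyclic order by $O(k^2)$ swaps. By Lemma~\ref{lem:arcs}(2), each swap or move of a cut costs $O(k)$ ReCom moves, including changes of realization. Finally, at most $n\lambda$ rotations align the cuts.

No population ever passes its target. Since $k\le n$, the total number of moves is $O(kn^2\lambda)$.
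\end{proof}

\section{Reconfiguration for Grids and Polygons}\label{sec:apply}

\subsection{Polyominoes}

Let $R$ be a polyomino whose boundary consists of pairwise disjoint simple closed curves. Let $R^{(c)}$ be obtained by cutting each square of $R$ into $c\times c$ blocks of population $1$. Every plan on the squares of $R$ is also a plan on $R^{(c)}$.

\begin{lemma}\label{lem:grid}
Suppose that horizontal and vertical lines cut $R^{(c)}$ into rectangles that are at least six blocks wide and high, and that every second line in each direction cuts it into precincts consisting of $2\times2$ rectangles. Then $R^{(c)}$ is a fine refinement of this precinct map, with the rectangles as cells.
\end{lemma}

\begin{proof}
Linked cells share a full side. The face of a precinct or an interior edge consists of four cells around a point $o$. Divide this face into two rooms by the diagonal between its northeast and southwest cells. The tokens of these rooms are the blocks immediately northwest and southeast of $o$, respectively.

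Every token is the northwest or southeast corner block of its cell. It is adjacent to two other blocks of its own cell. It is also adjacent to a northeast or southwest corner block of each of the other two cells of its room, and such blocks are never tokens. This proves (F1) and (F2).

For (F3), note that the half-turn and the two diagonal reflections preserve the pair of northwest and southeast corners. We may thus assume that $y$ lies below $x$. Give the blocks of $x$ coordinates $(i,j)$, with rows $1\le i\le\alpha$ counted from the top and columns $1\le j\le\beta$ counted from the left. Order the blocks with
\[
2\le i\le\alpha,\qquad 2\le j\le\beta-1,\qquad (i,j)\ne(2,2)
\]
from bottom to top, and from right to left within a row; see Figure~\ref{fig:cell}. Since $\alpha,\beta\ge6$, their number is
\[
(\alpha-1)(\beta-2)-1\ \ge\ \tfrac59\alpha\beta-1\ \ge\ \tfrac12(\alpha\beta+1).
\]
Let $S$ consist of the first $s$ of them. Then $S\cup y^\circ$ is connected.

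The set $x^\circ\setminus S$ contains $(2,2)$ and all non-token blocks of the left column, the top row, and the right column. These blocks form a connected set, and every other block of $x^\circ\setminus S$ is joined to the left column along its row. The set is adjacent to $z^\circ$ across the left, top, or right side of $x$. It also contains $(1,2)$, $(\alpha-1,\beta)$, $(1,\beta)$, and $(\alpha,1)$, so it is adjacent to the token of every room of $x$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\ast$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$ & $\bullet$\\\hline
$\bullet$ & $\bullet$ & 19 & 18 & 17 & $\bullet$\\\hline
$\bullet$ & 16 & 15 & 14 & 13 & $\bullet$\\\hline
$\bullet$ & 12 & 11 & 10 & 9 & $\bullet$\\\hline
$\bullet$ & 8 & 7 & 6 & 5 & $\bullet$\\\hline
$\bullet$ & 4 & 3 & 2 & 1 & $\ast$\\\hline
\end{tabular}
\caption{A $6\times6$ cell whose guest enters from below. The guest receives blocks in the numbered order. The host keeps the dotted blocks. Stars mark the possible tokens.}
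\label{fig:cell}
\end{figure}

\begin{theorem}\label{thm:grid}
Let $R$ be a polyomino with $n$ squares whose holes have perimeter at most $p$, where $p=0$ if there are no holes. Let $P$ and $Q$ be $k$-district plans on the squares of $R$ in which every district has at least $t\ge1$ squares. For every integer
\[
c\ \ge\ \max\{24,\ 40p/t\},
\]
there is a sequence of ReCom moves on $R^{(c)}$ from $P$ to $Q$ in which the size of each district stays between its sizes in $P$ and $Q$. The length of the sequence is polynomial in $n$ and $c$. If $R$ has no holes and $c=24$, the length is $O(kn^2)$.
\end{theorem}

\begin{proof}
Divide $c$ into $2\lfloor c/12\rfloor\ge4$ parts that differ by at most one. Each part lies between $6$ and $\min\{9,\lceil c/4\rceil\}$. Use these parts to cut every square of $R$ into cells, and group the cells $2\times2$ into precincts. Each square is at least two precincts wide and high, so each precinct meets each hole in a connected set. By Lemma~\ref{lem:grid}, the refinement is fine, and $P$ and $Q$ are precinct plans.

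Since $c\ge24$, we have $\mu\le(c+3)^2/16\le c^2/12$. The ring of a vertex therefore has population at most $c^2/3$.

Now consider the ring of a hole. Its cells that have a side on the hole have total population at most $9pc$. Each of its other cells touches a corner of the hole, and there are at most $p$ such cells. The population of the ring is thus at most $9pc+81p\le13pc\le tc^2/3$.

It follows that $2\lambda+4\mu\le tc^2$, so Theorem~\ref{thm:main} applies. The precinct map has complexity $O(c^2n)$. When $R$ has no holes, $\lambda=O(1)$. This gives both bounds on the length.
\end{proof}

If $R$ has no holes and every district has at least three squares, then $c=12$ already works. In this case we take the squares themselves as precincts, so that $\mu=36$, $\lambda\le144$, and $L\le3\cdot144$.

\subsection{Polygonal Precincts}

We now allow precincts of any shape, with unequal populations given by a positive integrable density.

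\begin{theorem}\label{thm:polygon}
Let $M$ be a precinct map of complexity $n$. Suppose that each precinct has an integer population that is at most $W$ and at least $20$ times its number of corners. Then $M$ has a fine refinement with $O(n\log W)$ blocks.

Consequently, let $\Lambda$ be the largest total population of the precincts that touch one vertex or hole. On this single refinement, the conclusion of Theorem~\ref{thm:main} holds for every $k$ and every two precinct plans whose districts have population at least $6\Lambda$.
\end{theorem}

\begin{proof}
We first draw the blocks, and then adjust their populations.

Place a token in the interior of each precinct. Cut the rest of the precinct into one sector per corner, using disjoint polygonal arcs from the token to the midpoints of the edges. For each interior edge, carve a small token around its midpoint out of one of its two precincts. This token borders all four sectors that meet there.

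What remains of each sector will be the set $x^\circ$ of a cell $x$. Give each token a home among the cells of its precinct that it borders. Then (F2) holds with no diagonals, and each cell contains at most three tokens. Choose integers $w(x)\ge20$ that add up to the population of each precinct.

Divide each $x^\circ$ into a collar along its boundary and an inner disk. Cut the collar into a cycle of eight blocks, which are alternately \emph{gates} and \emph{posts}. Do this so that no gate borders a token, and so that for each of the at most four cells $y$ linked to $x$, a separate gate $g_y$ borders $y^\circ$. Cut the inner disk into a \emph{hub}, which borders all four gates, and several \emph{weights}, each of which borders both the hub and one fixed post. Then (F1) holds.

Tokens, gates, posts, and hubs receive population $1$. The remaining population $r\ge w(x)-12$ of the cell goes to the weights, in amounts $1,2,4,\dots$ and a final remainder. There are $O(\log W)$ weights, and every integer from $0$ to $r$ is the population of a subset of them.

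To verify (F3), take $S=\emptyset$ for $s=0$ and $S=\{g_y\}$ for $s=1$. For $s\ge2$, let $S$ consist of $g_y$, the hub, and weights of total population $s-2$. This is possible because $r+2\ge w(x)-10\ge\lceil w(x)/2\rceil$. The set $S\cup y^\circ$ is connected. The collar without $g_y$ is a path that contains $g_z$ and all posts, and every other block of $x^\circ\setminus S$ is adjacent to this path. Hence (F3) holds.

Finally, a block can cede any amount less than its whole population to an adjacent block of the same precinct. To do so, push a polygonal finger across the middle of their common boundary; this changes no adjacency. The blocks of a precinct form a connected graph, so finitely many such steps produce the prescribed populations.

The last assertion follows because $\mu\le\lambda\le\Lambda$.
\end{proof}

\section{Lower Bound Construction}\label{sec:lower}

We show that the term $p/t$ in Theorem~\ref{thm:grid} is necessary, up to a constant factor.

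\subparagraph{Construction.}
Fix $t\ge2$ and an integer $m\ge1$ such that $t$ divides $4m+4$. Remove the central $m\times m$ square from an $(m+2)\times(m+2)$ square. The resulting polyomino $R$ is a cycle of $4m+4$ squares around a hole of perimeter $p=4m$. Let $P$ cut this cycle into arcs of $t$ squares, and let $Q$ be obtained by moving every cut by one square. Let $\sigma$ be a unit segment that separates two consecutive districts of $P$.

\subparagraph{Flux Invariant.}
Assume that $c\le p/(2t)$. Each district has $tc^2$ blocks of $R^{(c)}$, while a cycle of blocks around the hole has at least $pc+4>2tc^2$ blocks. Hence the union of two districts contains no such cycle.

Let $U$ be a connected set of $tc^2$ or $2tc^2$ blocks. Every closed walk in $U$ crosses $\sigma$ equally often in the two directions. There is therefore a function $h\colon U\to\mathbb{Z}$ that increases by one along each adjacency crossing $\sigma$ clockwise, and that does not change along adjacencies that do not cross $\sigma$. This function is unique up to an additive constant. Since $tc^2$ divides $|U|$, the residue
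\[
\Phi(U)=\sum_{u\in U}h(u)\pmod{tc^2}
\]
is well defined. The \emph{flux} of a plan is the sum of $\Phi(D)$ over its districts $D$.

\begin{theorem}\label{thm:lower}
For every $t\ge2$ and arbitrarily large $p$, there is a polyomino $R$ with one hole, of perimeter $p$, and two partitions of $R$ into districts of $t$ squares that are not joined by exact ReCom moves on $R^{(c)}$ for any $c\le p/(2t)$. This holds for every labeling of the districts.
\end{theorem}

\begin{proof}
Let $D$ and $D'$ be adjacent districts. Restricting the function $h$ of $D\cup D'$ to each of them shows that
\[
\Phi(D)+\Phi(D')=\Phi(D\cup D').
\]
Thus exact moves preserve the flux.

No district of $P$ crosses $\sigma$, so $P$ has flux $0$. Exactly one district of $Q$ crosses $\sigma$, with one square on one side and $t-1$ squares on the other. So $Q$ has flux $\pm c^2$, which is nonzero modulo $tc^2$.
\end{proof}

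\section{Conclusions}\label{sec:con}

On a polyomino without holes, a fixed subdivision of each square lets exact recombination connect all plans on the original squares. The subdivision does not depend on the domain, the plans, or the number of districts. In particular, the intermediate maps have linear complexity and need no arbitrarily narrow corridors. With holes, the necessary granularity is $\Theta(1+p/t)$ in the worst case.

Several questions remain. Without holes, $c=1$ fails~\cite{TF} and $c=24$ works; we do not know whether $c=2$ works. With large holes, it would be interesting to know whether the fluxes around the holes are the only obstruction that survives a constant refinement. Conditions (F1)--(F3) are local and allow unequal block populations, but we have not tested them on census data. Finally, our results give no bound on the mixing time of a ReCom chain within the component that contains the precinct plans.

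\end{document}
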